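\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Nn}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title[Energy transfer in NLS via a virial identity]{A short proof of the energy transfer to high frequencies in the damped/driven nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
u_t-\nu\Delta u+i|u|^2u=\sqrt\nu\,\eta(t,x)
\]
in a cube of any dimension, with zero boundary values and a white in time random force. Huang and Kuksin proved that for $m>2$ and small $\nu$ the Sobolev norm $\|u\|_m$ of a solution is likely to reach a negative power of $\nu$ on each time interval of length of order $\nu^{-1}$. We derive their theorem from a virial identity and the balance of the $L^2$-norm. The proof treats all real $m\ge2$ at once, and raises the threshold $\nu^{-m/35}$, known for integer $m\ge 3$, to $\nu^{-(m-1)/5}$.
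\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the damped/driven nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
u_t-\nu\Delta u+i|u|^2u=\sqrt\nu\,\eta(t,x),\qquad u(0,x)=u_0(x),
\end{equation}
where $0<\nu\le1$, $x\in K^n=[0,\pi]^n$, $n\ge1$, and $u=0$ on $\partial K^n$. Functions on $K^n$ are identified with their extensions to $\R^n$ that are odd and $2\pi$-periodic in each variable. We use the real scalar products
\[
\langle z,w\rangle=\Re\, z\bar w,\qquad \lla u,v\rra=\int_{K^n}\langle u(x),v(x)\rangle\,dx,
\]
and the normalised eigenfunctions of the Laplacian
\[
\varphi_d(x)=(\tfrac2\pi)^{n/2}\sin(d_1x_1)\cdots\sin(d_nx_n),\qquad d\in\Nn^n.
\]
For $u=\sum u_d\varphi_d$ and $m\ge0$ we put $\|u\|_m^2=\sum|d|^{2m}|u_d|^2\le\infty$. This is a non-decreasing function of $m$. The corresponding Sobolev space is $H^m$, and its scalar product is $\lla\cdot,\cdot\rra_m$. By $|\cdot|_p$ we denote the norm in $L^p(K^n)$, and by $C_0(K^n)$ the space of continuous complex functions with zero boundary values.

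The force is
\[
\eta=\frac{\partial\xi}{\partial t},\qquad \xi(t,x)=\sum_{d\in\Nn^n}b_d\beta_d(t)\varphi_d(x).
\]
Here $b_d\in\R$, and the real and imaginary parts of the $\beta_d$ are independent standard Brownian motions on a filtered probability space satisfying the usual conditions. We write $B_k=\sum|d|^{2k}b_d^2$ and always suppose that
\begin{equation}\label{B}
0<B_{m_*}<\infty,\qquad m_*=\min\{k\in\mathbb Z:k>n/2\}.
\end{equation}
Then for every $u_0\in C_0(K^n)$ the problem \eqref{eq} has a unique global solution $u(t)$, see \cite{K99,KN}. We prove the following result.

\begin{theorem}\label{main}
Let $m\ge2$ be a real number such that $B_m<\infty$. Fix any
\[
0<\kappa<\kappa_m:=\frac{m-1}{5m},\qquad \delta\in(0,1),\qquad \mathscr K,T_0>0.
\]
Then there is $\nu_0>0$ such that the following holds for all $0<\nu\le\nu_0$, all $t_0\ge0$ and all $u_0\in H^m\cap C_0(K^n)$ with $|u_0|_\infty\le\mathscr K$.
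\begin{enumerate}
\item We have
\begin{equation}\label{prob}
\PP\Big\{\frac{\nu}{T_0}\int_{t_0}^{t_0+T_0\nu^{-1}}\|u(t)\|_m^2\,dt>\nu^{-2m\kappa}\Big\}\ge1-\delta,
\end{equation}
and consequently
\[
\PP\Big\{\sup_{t\in[t_0,\,t_0+T_0\nu^{-1}]}\|u(t)\|_m>\nu^{-m\kappa}\Big\}\ge1-\delta.
\]
\item If in addition $m$ is an integer and $\|u_0\|_m\le\nu^{-m/2}$, then
\begin{equation}\label{aver}
\tfrac12\,\nu^{-2m\kappa}\le\EE\Big(\nu\int_{t_0}^{t_0+\nu^{-1}}\|u(t)\|_m^2\,dt\Big)\le C\nu^{-m},
\end{equation}
where $C$ depends only on $n$, $m$, $\mathscr K$ and $B_m$.
\end{enumerate}
\end{theorem}

Since $\kappa_m\ge1/10$, this contains the main theorem of Huang and Kuksin \cite[Theorem~1]{HK}.\footnote{In \cite{HK} the measure on $K^n$ is $\pi^{-n}dx$. This changes the norms by a constant factor, which plays no role since the range of $\kappa$ is open.} There $m>2$ and $\|u_0\|_m\le\nu^{-m\kappa}$. The admissible range is $\kappa<1/35$ for integer $m\ge3$ and is not explicit for $2<m<3$, and the lower bound in \eqref{aver} is $C^{-1}\nu^{-2m\kappa+1}$. As $\|u\|_m\le C|u|_{C^m}$ for integer $m$, assertion~(1) also gives the lower bound for the $C^m$-norms in \cite[Proposition~2]{HK}, proved there by a separate argument for $\kappa<1/16$.

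The mechanism behind these results is that the flow of $u_t+i|u|^2u=0$ rotates $u(x)$ with angular velocity $|u(x)|^2$. For $u\not\equiv0$ this velocity is not constant in $x$, because it vanishes on the boundary, and so oscillations develop. For $\eta=0$ this was exploited by Kuksin \cite{Kgafa}, whose bounds were sharpened by Biryuk \cite{Bir}. The proof in \cite{HK} first shows, by the local time technique of \cite{Shir}, that at some stopping time the $L^2$-norm of a solution is not too small, unless its $H^2$-norm gets large. It then follows the rotation of the phase on an intermediate time scale, estimating the terms of a Duhamel formula in Sobolev norms. It also relies on the $\nu$-independent bounds for $|u|_\infty$ from \cite{K99,KN}.

We replace the analysis of the phase by one identity. Along the flow of $u_t+i|u|^2u=0$,
\[
\frac{d}{dt}\,\Im\int_{K^n}\bar u\,(x\cdot\nabla u)\,dx=\frac n2\int_{K^n}|u|^4dx.
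\]
For eq.~\eqref{eq} this relation shows that a solution with a moderate $H^2$-norm is small in $L^2$, on average in time. By interpolation it is then small in $H^1$. But such a solution cannot dissipate the energy supplied by the force. No lower bound for the $L^2$-norm is needed, and hence no local times. The $\nu$-independent bounds for $|u|_\infty$ are not needed either: the upper estimate in \eqref{aver} uses only the $L^{2m+2}$-norm, which is controlled by It\^o's formula. The only result on eq.~\eqref{eq} that we quote is its well-posedness for a fixed $\nu$.

The ingredients are classical. The functional above comes from the virial identity in the blow-up theory for NLS, see Glassey \cite{Gl}, and de Bouard and Debussche \cite{dBD} for a stochastic version. Combining the balance of the $L^2$-norm with the inequality $\|u\|_1^2\le\|u\|_0\|u\|_2$ is standard in the study of inviscid limits \cite[Section~5.2]{KS}, and is a part of the local time argument in \cite{HK}. The upper bound $C\nu^{-m}$ is due to Kuksin \cite{K99}, and our proof of it follows the scheme of \cite{K99} and \cite[Appendix~B]{HK}, with $L^{2m+2}$ in place of $L^\infty$. What seems to be new is the use of the virial identity in this problem.

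\smallskip
Section~\ref{s2} contains the a priori estimates. In Section~\ref{s3} we establish the virial identity and use it to bound the $L^2$-norm. Assertions (1) and (2) of Theorem~\ref{main} are proved in Sections~\ref{s4} and~\ref{s5}. A standard product estimate is recalled in Appendix~\ref{app}. All constants are independent of $\nu$, of $t_0$, and of $u_0$ as in the theorem.

\section{Solutions and a priori estimates}\label{s2}

From now on we use the slow time $\tau=\nu t$ and put $v(\tau)=u(\tau/\nu)$. The process $\sqrt\nu\,\xi(\tau/\nu)$ has the same law as $\xi(\tau)$, and we denote it again by $\xi$. Then \eqref{eq} becomes
\begin{equation}\label{slow}
dv=f\,d\tau+d\xi,\qquad f=\Delta v-i\nu^{-1}|v|^2v,\qquad v(0)=u_0.
\end{equation}

\begin{theorem}[{\cite[Theorem A]{KN}}]
If $\sum|b_d|<\infty$ and $u_0\in C_0(K^n)$, then there is a unique adapted process $v$ whose trajectories a.s. belong to
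\[
C([0,\infty),C_0(K^n))\cap L^2_{\rm loc}([0,\infty),H^1)
\]
and satisfy the integral form of \eqref{slow} in $H^{-1}$.
\end{theorem}

In \cite{KN} this is stated for $\nu=1$. The substitution $v=\sqrt\nu\,\tilde v$ reduces \eqref{slow} to that case, with $b_d$ replaced by $\nu^{-1/2}b_d$. The condition $\sum|b_d|<\infty$ follows from \eqref{B} by the Cauchy--Schwarz inequality.

The solution has the usual parabolic regularity: if also $u_0\in H^k$ and $B_k<\infty$ for some $k\in\Nn$, then a.s.
\begin{equation}\label{reg}
v\in L^2_{\rm loc}([0,\infty),H^{k+1}),\qquad f\in L^2_{\rm loc}([0,\infty),H^{k-1}).
\end{equation}
Indeed, write $v=z+w$, where $dz=\Delta z\,d\tau+d\xi$ and $z(0)=u_0$. Solving the heat equations for $z$ and $w$ in Fourier series, we get
\[
\EE\int_0^T\|z\|_{k+1}^2d\tau\le\|u_0\|_k^2+TB_k,\qquad
\int_0^T\|w\|_{j+2}^2d\tau\le\nu^{-2}\int_0^T\big\||v|^2v\big\|_j^2d\tau.
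\]
By \eqref{moser}, for $1\le j\le k$ the inclusion $v\in L^2([0,T],H^j)$ thus implies that $v\in L^2([0,T],H^{j+1})$, and \eqref{reg} follows by induction.

So $v$ is an It\^o process in the Hilbert space $H^{k-1}$, and It\^o's formula \cite[Chapter~4]{DZ} applies to any continuous quadratic form on this space. In particular, for $0\le l\le k-1$,
\begin{equation}\label{itol}
d\|v\|_l^2=2\big(B_l-\|v\|_{l+1}^2-\nu^{-1}\lla i|v|^2v,v\rra_l\big)d\tau+2\lla v,d\xi\rra_l.
\end{equation}
For $l=0$ the nonlinear term vanishes, and we obtain the balance relation
\begin{equation}\label{balance}
d\|v\|_0^2=2\big(B_0-\|v\|_1^2\big)d\tau+2\lla v,d\xi\rra.
\end{equation}
Since $b_d^2\le B_0$, for a progressively measurable process $g(\tau)\in L^2(K^n)$ the It\^o isometry gives
\begin{equation}\label{isom}
\EE\Big(\int\lla g,d\xi\rra\Big)^2\le B_0\,\EE\int\|g\|_0^2\,d\tau.
\end{equation}

We take expectations with the help of the following form of Gronwall's lemma.

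\begin{lemma}\label{gron}
Let $F\ge0$ be a real It\^o process with non-random $F(0)$. Suppose that its drift is at most $H-G$, where $G\ge cF$, $H\ge0$ and $\EE H(\tau)\le h$ for all $\tau$, with constants $c,h>0$. Then for all $\tau,T\ge0$
\[
\EE F(\tau)\le F(0)+h/c,\qquad \EE\int_\tau^{\tau+T}G\,ds\le F(0)+h/c+hT.
\]
\end{lemma}

\begin{proof}
There are local martingales $M_1$, $M_2$, starting from zero, such that
\begin{gather*}
0\le e^{c\tau}F(\tau)\le F(0)+\int_0^\tau e^{cs}H\,ds+M_1(\tau),\\
0\le\int_\tau^{\tau+T}G\,ds\le F(\tau)+\int_\tau^{\tau+T}H\,ds+M_2(T).
\end{gather*}
On finite intervals $M_1$ has an integrable lower bound. So $\EE M_1(\tau)\le0$ by Fatou's lemma, and the first estimate follows. Now $F(\tau)$ is integrable, and the same argument for $M_2$ gives the second.
\end{proof}

Let $u_0\in H^1\cap C_0(K^n)$, $|u_0|_\infty\le\mathscr K$ and $B_1<\infty$. Applying the lemma to \eqref{balance} with $G=2\|v\|_1^2$, $H=2B_0$ and $c=2$, we find that
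\begin{equation}\label{H1}
\EE\int_\tau^{\tau+T}\|v\|_1^2\,ds\le\pi^n\mathscr K^2+B_0(1+T),\qquad \tau,T\ge0.
\end{equation}
The next estimate is used only for the upper bound in \eqref{aver}.

\begin{lemma}\label{Lp}
Under the same assumptions, for every even $p\ge4$,
\[
\EE|v(\tau)|_p^p\le C(n,p,\mathscr K,B_0),\qquad\tau\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{reg}, for a.e. $x$ the process $v(\tau,x)$ is a complex It\^o process with the drift $f(\tau,x)$. We apply It\^o's formula to $|v(\tau,x)|^p$ and integrate in $x$. The stochastic Fubini theorem applies after stopping at any level of $|v|_\infty$. As $\langle v,iv\rangle=0$, the drift of $F=|v|_p^p$ equals
\[
p\,\lla|v|^{p-2}v,\Delta v\rra+\frac{p^2}2\int_{K^n}|v|^{p-2}\sum_db_d^2\varphi_d^2\,dx.
\]
Integration by parts and Poincar\'e's inequality give
\[
-\lla|v|^{p-2}v,\Delta v\rra\ge\int_{K^n}|v|^{p-2}|\nabla v|^2dx=\frac4{p^2}\int_{K^n}|\nabla(v^{p/2})|^2dx\ge\frac4{p^2}F.
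\]
Since $\sum b_d^2\varphi_d^2\le B_0$, by Young's inequality the drift is at most $C(n,p,B_0)-\frac2pF$. It remains to use Lemma~\ref{gron}.
\end{proof}

\section{Conditional upper bound for the $L^2$-norm of solutions}\label{s3}

Let the assumptions of Theorem~\ref{main} hold. Then \eqref{reg} is valid with $k=2$, so $v$ is an It\^o process in $H^1$. Put
\[
\tau_0=\nu t_0,\qquad J=[\tau_0,\tau_0+T_0],\qquad \psi(\tau)=\sin\frac{\pi(\tau-\tau_0)}{T_0},
\]
and consider the random variables
\[
X_l=\int_J\|v\|_l^2\,d\tau,\qquad Z=\int_J\psi\,\|v\|_0^2\,d\tau.
\]
By \eqref{H1}, $\EE X_1\le C$. On $J$ we have $0\le\psi\le1$, and $\psi$ vanishes at both end points. So for any real It\^o process $F$
\begin{equation}\label{parts}
\int_J\psi^2\,dF=-2\int_J\psi\psi'F\,d\tau.
\end{equation}

\begin{lemma}\label{key}
There is a random variable $N$ with $\EE N^2\le C$ such that a.s.
\[
Z^2\le C\nu\big(\sqrt{X_1X_2}+|N|\big).
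\]
\end{lemma}

\begin{proof}
\textbf{Step 1} (the virial identity). For $u\in H^1$ let
\[
V(u)=\lla iu,x\cdot\nabla u\rra,\qquad Au=2x\cdot\nabla u+nu\in L^2(K^n).
\]
Then $|V(u)|\le C\|u\|_1^2$ and $\|Au\|_0\le C\|u\|_1$. Elements of $H^1$ vanish on $\partial K^n$, so integrating by parts we find the differential of the quadratic form $V$:
\[
V'(u)h=\lla ih,x\cdot\nabla u\rra+\lla iu,x\cdot\nabla h\rra=\lla ih,Au\rra,\qquad h\in H^1.
\]
In the same way, for a bounded $u\in H^1$,
\[
\lla|u|^2u,Au\rra=\int_{K^n}\Big(\frac12\,x\cdot\nabla|u|^4+n|u|^4\Big)dx=\frac n2|u|_4^4.
\]
We apply It\^o's formula to $V(v)$. The It\^o correction $\sum b_d^2\big(V(\varphi_d)+V(i\varphi_d)\big)$ is zero, because the functions $\varphi_d$ are real. As $if=i\Delta v+\nu^{-1}|v|^2v$, we get
\begin{equation}\label{virial}
dV(v)=\Big(\frac n{2\nu}|v|_4^4+\lla i\Delta v,Av\rra\Big)d\tau-\lla iAv,d\xi\rra.
\end{equation}

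\noindent
\textbf{Step 2} (integration in time). Let $N=\int_J\psi^2\lla iAv,d\xi\rra$. By \eqref{isom}, $\EE N^2\le C\,\EE X_1\le C'$. Relations \eqref{parts} and \eqref{virial} give
\begin{align*}
\frac n{2\nu}\int_J\psi^2|v|_4^4\,d\tau
&=-2\int_J\psi\psi'\,V(v)\,d\tau-\int_J\psi^2\lla i\Delta v,Av\rra\,d\tau+N\\
&\le CX_1+C\sqrt{X_1X_2}+|N|.
\end{align*}
This proves the lemma, since $X_1\le\sqrt{X_1X_2}$, and $Z^2\le\pi^nT_0\int_J\psi^2|v|_4^4\,d\tau$ by the Cauchy--Schwarz inequality on $J\times K^n$.
\end{proof}

\section{Lower bounds for Sobolev norms}\label{s4}

Here we prove assertion (1) of Theorem~\ref{main}. In the slow time, \eqref{prob} says that for small $\nu$
\[
\PP(Q)\le\delta,\qquad Q=\{X_m\le T_0\,\nu^{-2m\kappa}\}.
\]
Denote $\alpha=m\kappa/(m-1)$, so that $0<\alpha<1/5$.
\medskip

\noindent
\textbf{Step 1} (the $L^2$-norm is small). As $\EE(X_1+|N|)\le C$, there is a constant $R$ such that
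\[
\PP(Q_1)\ge1-\delta/2,\qquad Q_1=\{X_1+|N|\le R\}.
\]
Using H\"older's inequality in $(\tau,d)\in J\times\Nn^n$ and then Lemma~\ref{key}, we see that on $Q\cap Q_1$
\begin{equation}\label{small}
X_2\le X_1^{\frac{m-2}{m-1}}X_m^{\frac1{m-1}}\le C\nu^{-2\alpha},\qquad Z\le C_1\nu^{(1-\alpha)/2}.
\end{equation}

\noindent
\textbf{Step 2} (the dissipation is small). Now we apply \eqref{parts} to the balance relation \eqref{balance}. Since $\int_J\psi^2d\tau=T_0/2$, we obtain
\[
B_0T_0+M(\tau_0+T_0)=2\int_J\psi^2\|v\|_1^2\,d\tau-2\int_J\psi\psi'\|v\|_0^2\,d\tau,
\]
where $M(\tau)=2\int_{\tau_0}^\tau\psi^2\lla v,d\xi\rra$. In view of the inequality $\|v\|_1^2\le\|v\|_0\|v\|_2$ and \eqref{small}, on $Q\cap Q_1$ the right-hand side is at most
\[
2\sqrt{ZX_2}+2\pi T_0^{-1}Z\le C\nu^{(1-5\alpha)/4}.
\]
This tends to zero with $\nu$, while $B_0>0$. So for small $\nu$
\begin{equation}\label{big}
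|M(\tau_0+T_0)|\ge\tfrac12B_0T_0\quad\text{on}\quad Q\cap Q_1.
\end{equation}

\noindent
\textbf{Step 3} (the martingale is small). Consider the stopping time
\[
\theta=\inf\Big\{\tau\in J:\int_{\tau_0}^\tau\psi\|v\|_0^2\,ds>C_1\nu^{(1-\alpha)/2}\Big\},
\]
where $\theta=\tau_0+T_0$ if the set is empty. By \eqref{isom}, $\EE M(\theta)^2\le4B_0C_1\nu^{(1-\alpha)/2}$. By \eqref{small}, $\theta=\tau_0+T_0$ on $Q\cap Q_1$. Hence \eqref{big} and Chebyshev's inequality give
\[
\PP(Q\cap Q_1)\le\PP\big\{|M(\theta)|\ge\tfrac12B_0T_0\big\}\le C\nu^{(1-\alpha)/2}.
\]
Therefore $\PP(Q)\le\delta/2+C\nu^{(1-\alpha)/2}\le\delta$ for $\nu\le\nu_0$, where $\nu_0$ depends only on $n,m,\kappa,\delta,\mathscr K,T_0$ and $B_0$. Assertion (1) is proved. \qed

\section{Two-sided bounds for time-averaged Sobolev norms}\label{s5}

It remains to prove assertion (2). Decreasing $\nu_0$, we may assume that \eqref{prob} also holds with $T_0=1$ and $\delta=1/2$. This gives the lower bound in \eqref{aver}.

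For the upper bound we use \eqref{itol} with $k=m$ and $l=m-1$. Let $p=2m+2$. By \eqref{cubic} and Young's inequality,
\begin{align*}
2\nu^{-1}\big|\lla i|v|^2v,v\rra_{m-1}\big|
&\le2\nu^{-1}\big\||v|^2v\big\|_{m-2}\|v\|_m\\
&\le C\nu^{-1}|v|_p^{p/m}\|v\|_m^{2-2/m}\le\|v\|_m^2+C'\nu^{-m}|v|_p^p.
\end{align*}
So the drift of $F=\|v\|_{m-1}^2$ is at most $H-G$, where
\[
G=\|v\|_m^2\ge F,\qquad H=2B_m+C'\nu^{-m}|v|_p^p.
\]
By assumption $F(0)\le\nu^{-m}$. By Lemma~\ref{Lp} and since $B_0\le B_m$, we have $\EE H\le C\nu^{-m}$ with $C=C(n,m,\mathscr K,B_m)$. Now Lemma~\ref{gron} yields
\[
\EE\int_{\tau_0}^{\tau_0+1}\|v\|_m^2\,d\tau\le(1+2C)\nu^{-m},
\]
which is the upper bound in \eqref{aver}. Theorem~\ref{main} is proved. \qed

\appendix
\section{A product estimate}\label{app}

Let $k\in\Nn$, $2\le p\le\infty$ and $u\in H^k\cap C_0(K^n)$. For a multi-index $\gamma$ with $|\gamma|=j\le k$, the Gagliardo--Nirenberg inequality \cite[p.~125]{Nir} states that
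\begin{equation}\label{GN}
|\partial^\gamma u|_{r_j}\le C|u|_p^{1-j/k}\|u\|_k^{j/k},\qquad \frac1{r_j}=\Big(1-\frac jk\Big)\frac1p+\frac j{2k}.
\end{equation}
(Apply the inequality in $\R^n$ to $\chi u$, where $\chi\in C_c^\infty(\R^n)$ equals one on $K^n$.)

For an integer $0\le l\le k$ choose $p=2(3k-l)/(k-l)\le\infty$. A derivative of order $l$ of $|u|^2u$ is a sum of products of three derivatives of $u$ or $\bar u$, whose orders satisfy $j_1+j_2+j_3=l$. By the choice of $p$,
\[
\frac1{r_{j_1}}+\frac1{r_{j_2}}+\frac1{r_{j_3}}=\Big(3-\frac lk\Big)\frac1p+\frac l{2k}=\frac12.
\]
So H\"older's inequality and \eqref{GN} give $\big\||u|^2u\big\|_l\le C|u|_p^{3-l/k}\|u\|_k^{l/k}$, first for smooth $u$ and then, by mollification, in general. The cases $l=k$ and $l=k-2$ read
\begin{align}
\big\||u|^2u\big\|_k&\le C|u|_\infty^2\|u\|_k,&&k\ge1,\label{moser}\\
\big\||u|^2u\big\|_{k-2}&\le C|u|_{2k+2}^{2+2/k}\|u\|_k^{1-2/k},&&k\ge2.\label{cubic}
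\end{align}

\end{document}
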